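\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\ot}{\otimes}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gt}{G^{\mathrm{tan}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title{Toeplitz operators, toric varieties and the $K$-theory of semigroup $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

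\begin{document}
\maketitle

{\small Abstract: In \cite{Cu}, Cuntz determined the $K$-theory of the left regular $C^*$-algebra of a finitely generated subsemigroup of $\ZZ^2$. We determine it for finitely generated subsemigroups $S$ of $\ZZ^n$, for every $n$: it is the locally finite $K$-homology of the toric variety $\Spec\CC[S]$. The proof regards Toeplitz operators as symbols on a noncommutative tangent space of this variety. It also gives the $K$-theory of crossed products by automorphic actions of $S$.}

\tableofcontents

\section{Introduction}

This paper computes the $K$-theory of the $C^*$-algebra of an arbitrary finitely generated semigroup $S\subset\ZZ^n$. We assume that $S$ contains $0$ and generates $\ZZ^n$ as a group. Its left regular algebra, or {\sl Toeplitz algebra}, is the $C^*$-algebra $\cT$ generated by the shifts $V_s\delta_x=\delta_{x+s}$ on $\ell^2(S)$.

\smallskip The same semigroup defines the affine toric variety $X=\Spec\CC[S]$, which carries its usual topology. It is singular in general and need not be normal. We prove that $\cT$ and $C_0(X)$ are Poincar\'e dual in Kasparov theory (Theorem \ref{main}). In particular there is an isomorphism
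\begin{equation}\label{iso}
 K_j(\cT)\overset{\simeq}{\longrightarrow}K^{\lf}_j(X):=KK_j(C_0(X),\CC).
\end{equation}
When $0$ is the only invertible element of $S$, the variety is the open cone over a finite complex $L$, written down in (\ref{link}). The right-hand side is then the reduced $K$-homology group $\widetilde K_{j-1}(L)$.

\smallskip The question goes back to the quarter-plane \cite{DH} and to other plane cones \cite{Pa,PS,Ji}. The general method for semigroup $C^*$-algebras, due to Cuntz, Echterhoff and Li \cite{CEL1,CEL2}, requires the constructible ideals of the semigroup to be {\sl independent}. This condition already fails for $\NN\setminus\{1\}$ and for the lattice points of a rational plane cone which is not unimodular. Without it, one has resolutions \cite{LN}, or a formula for an inverse semigroup algebra of which $\cT$ is a quotient \cite{Li}. Cuntz \cite{Cu} solved the case $n=2$: if $S$ has no nonzero invertible element, then $K_1(\cT)=0$ and $K_0(\cT)$ is the sum of $\ZZ$ and an explicit finite group. For $n\ge3$ the faces of $S$ give a spectral sequence (compare \cite{OPS}). As far as we know, its limit had not been identified.

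\smallskip Formula (\ref{iso}) answers the question in every rank, and it shows that rank two is special. The group $K_1(\cT)$ can be infinite when $n=3$. For large $n$, the mod $d$ $K$-homology of any finite complex occurs as a direct summand of $K_*(\cT)$. So the general answer is at least as complicated as $K$-homology itself.

\smallskip The method comes from index theory on singular spaces. Debord and Lescure \cite{DL} give a conical pseudomanifold a tangent space which is a groupoid, with a pair groupoid inserted near the singular point. Lescure \cite{Le} treats operators on such a tangent space as {\sl symbols}. He shows that deforming the tangent space into a pair groupoid turns symbols into operators, and that this process is the Poincar\'e duality. We use this idea in the opposite direction. Here $K$-homology is the known side, and the algebra to be computed is recognized as an algebra of symbols:

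\smallskip
\centerline{\sl Toeplitz operators on $S$ are the symbols with constant coefficients}
\centerline{\sl on a noncommutative tangent space of $X$.}

\smallskip To see why, shrink the lattice by a factor $h$ tending to $0$. The semigroup then fills the cone $C$ that it spans. From an interior point of $C$ one sees the whole lattice. From a point inside a face $F$ one sees the semigroup obtained from $S$ by inverting the elements of $F$. These views assemble into a groupoid $\tau X$, our tangent space. The inverted elements give central unitaries, whose spectrum is a torus of dimension $\dim F$, and these tori fit together into $X$. Thus $C_0(X)$ is central in $C^*(\tau X)$, and the construction of the Dirac element in \cite{DL,Le} can be repeated.

\smallskip The duality is equivariant for the torus $T$ dual to $\ZZ^n$. For any action of $\ZZ^n$ on a separable $C^*$-algebra $A$, it therefore gives (Theorem \ref{crossed})
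\begin{equation}\label{isoA}
 K_j(A\rtimes S)\simeq KK^T_j(C_0(X),A\rtimes\ZZ^n).
\end{equation}
For $S=\NN$ this is the computation of the Toeplitz crossed product on which the Pimsner--Voiculescu sequence rests \cite{PV}. We also obtain the stable homotopy classification of the symbols of Fredholm Toeplitz operators on $S$. Semigroups which are not finitely generated, such as the lattice points of an irrational cone, are not treated.

\smallskip Our tools are groupoid $C^*$-algebras \cite{AR,Co} and equivariant Kasparov theory \cite{Ka}. The groupoid model of $\cT$ is that of Muhly and Renault \cite{MR}, the ideals attached to faces are those used in \cite{Cu}, and the induction over strata follows the pattern of \cite{DL2}. Tangent groupoids were applied to Wiener--Hopf operators on continuous cones by Alldridge and Johansen \cite{AJ}; for continuous polyhedral cones the $K$-theory vanishes \cite{Al}. Formula (\ref{iso}) is also close in spirit to T-duality for toric varieties \cite{FLTZ,Tr}, which we do not use.

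\subsection{Reminders and notation}

We put $M=\ZZ^n$ and $T=\Hom(M,U(1))$, and we write $t^m$ for the value of $t\in T$ at $m\in M$. All $C^*$-algebras are separable.

\smallskip Every groupoid below is \'etale, and is the reduction of an action of a subgroup of $M$ to a locally closed subset. It is therefore amenable. Its $C^*$-algebra is nuclear, and open invariant sets of units give short exact sequences \cite{AR}. The torus $T$ acts on this algebra, multiplying an arrow labelled $m$ by $t^m$. Extensions of nuclear $T$-algebras have equivariant completely positive sections, by averaging. Hence they give long exact sequences in both variables of equivariant $KK$-theory.

\smallskip Suppose that a groupoid over $[0,1]$ equals $G_0$ at $h=0$, and over $(0,1]$ is the product of $(0,1]$ with the pair groupoid of a nonempty set $R\subset M$. The kernel of $\ev_0$ is then equivariantly contractible, and one defines the {\sl deformation element}
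\begin{equation}\label{defo}
 [\ev_0]^{-1}\ot[\ev_1]\ot[\ell^2(R)]\in KK^T(C^*(G_0),\CC).
\end{equation}
This element is compatible with reduction to an open set of units, provided the reduction is again of this form.

\smallskip Let $A,B$ be nuclear $T$-algebras. We call $D\in KK^T(A\ot B,\CC)$ a {\sl duality} if the map
\begin{equation}\label{dual}
 KK_j^H(P,Q\ot A)\longrightarrow KK_j^H(P\ot B,Q),\qquad x\longmapsto x\ot_AD,
\end{equation}
is bijective for every $j$, every closed subgroup $H\subset T$ and all $H$-algebras $P,Q$. We use the following form of classical Poincar\'e duality \cite{CS,Ka,EM}.

\smallskip\noindent{\bf (PD)} {\sl Let a torus act smoothly on a closed manifold $W$. The multiplication $C(W)\ot C_0(T^*W)\to C_0(T^*W)$, followed by the Dolbeault class $[\bar\partial]$ of $T^*W$, is a duality. If the action is forgotten, $[\bar\partial]$ pairs to $\pm1$ with the Bott class of a ball in $T^*W$.}

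\smallskip Fix generators $g_1,\dots,g_k$ of $S$, and let $C\subset M\ot\RR$ be the cone that they span. For a face $F$ of $C$ we use the following notation:
\begin{itemize}
\item $F^\circ$ is the relative interior of $F$, and $F(u)$ is the face with $u\in F(u)^\circ$;
\item $S_F=S\cap F$, which is generated by the $g_i$ lying in $F$;
\item $M_F=S_F-S_F$ and $T_F=\Hom(M_F,U(1))$, a quotient of $T$;
\item $\ell_F$ is an integral linear form, nonnegative on $C$, with $F=C\cap\ker\ell_F$.
\end{itemize}
Two elementary facts will be needed:
\begin{align}
 &\text{if $s\in S_F$ and $g\in S\cap F^\circ$, then $jg-s\in S$ for some $j\in\NN$;}\label{factA}\\
 &\text{there is $c\in S_F$ such that $c+(M_F\cap F)\subset S_F$.}\label{factB}
\end{align}
For the first, $jg-s$ lies in $F$ when $j$ is large. Then $r(jg-s)\in S$ for some $r\ge1$, and $rjg-s=r(jg-s)+(r-1)s\in S$. For the second, take integer parts in an expression $\sum_{g_i\in F}c_ig_i$ with $c_i\ge0$. This shows that $M_F\cap F\subset S_F+R$ for a finite set $R\subset M_F$, and we choose $c$ with $c+R\subset S_F$.

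\smallskip The variety $X$ is the space of monoid homomorphisms $S\to(\CC,\times)$. It is the disjoint union of the orbits $O_F=\Hom(M_F,\CC^*)$. The space $X/T=\Hom(S,\RR_+)$ does not change when $S$ is replaced by $C\cap M$. The moment map identifies it with $C$, sending $O_F/T$ onto $F^\circ$ (see \cite[\S4.2]{Fu} or \cite[\S1.3]{Od}). Polar decomposition thus gives
\begin{equation}\label{model}
 X=(C\times T)/\!\sim,\qquad (u,t)\sim(u,t')\iff t=t'\text{ on }M_{F(u)},
\end{equation}
with $O_F=F^\circ\times T_F$. The set $C_m=\{u\in C: m\in M_{F(u)}\}$ is open in $C$. By Fej\'er's theorem, the finite sums
\begin{equation}\label{finite}
 f(u,t)=\sum_m f_m(u)\,t^m,\qquad f_m\in C_c(C_m),
\end{equation}
are dense in $C_0(X)$. We let $T$ act on $C_0(X)$ so that $t$ multiplies the $m$-th term by $t^m$.

\smallskip We say that $S$ is {\sl pointed} if $n\ge1$ and $0$ is its only invertible element. Then $C$ is the cone over a polytope $\Pi\subset C$, and $X$ is the open cone over
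\begin{equation}\label{link}
 L=(\Pi\times T)/\!\sim.
\end{equation}

Finally, a {\sl lower set} is a set $\cU$ of faces which contains all the faces of its members. For any set $Z$ of faces we put $X_Z=\bigcup_{F\in Z}O_F$. If $\cU$ is a lower set, $X_\cU$ is closed in $X$.

\section{Tangent space and Dirac element of a toric variety}

\subsection{The groupoid of the Toeplitz algebra}

Let $\Omega\subset\{0,1\}^M$ be the closure of the family of subsets $S-x$, for $x\in S$. Put
$$G=\{(\omega,m):\omega\in\Omega,\ m\in\omega\},$$
where the arrow $(\omega,m)$ goes from $\omega$ to $\omega-m$. This is the reduction to $\Omega$ of the translation action, and it is open in $\Omega\times M$. Let $e_m\in C_c(G)$ be the characteristic function of the set of arrows labelled $m$.

\smallskip The projections $e_m^*e_m$ separate the points of $\Omega$, so the $e_m$ generate $C^*(G)$. The regular representation at the unit $S$ acts on $\ell^2(S)$ and sends $e_{s'-s}$ to $V_s^*V_{s'}$. It is faithful because the orbit of this unit is dense. Hence $\cT=C^*(G)$.

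\begin{prop}\label{orbits}
For each face $F$, put $\Omega_F=\{S+M_F-x: x\in S\}$.
\begin{enumerate}
\item The sets $\Omega_F$ partition $\Omega$. Each is an orbit of $G$, with isotropy group $M_F$.
\item Let $\ell$ be an integral linear form, nonnegative on $C$. The function $\hat\ell(\omega)=\sup_{m\in\omega}(-\ell(m))$ is continuous from $\Omega$ to $\NN\cup\{\infty\}$. Its value at $S+M_F-x$ is $\ell(x)$ if $\ell$ vanishes on $F$, and $\infty$ otherwise.
\item Each $\Omega_F$ is discrete. The union of the $\Omega_F$ over a lower set is open.
\end{enumerate}
\end{prop}

\begin{proof}
For $\nu\in(\NN\cup\{\infty\})^k$, let $q(\nu)$ be the union of the sets $S-\sum\nu'_ig_i$ over all $\nu'\in\NN^k$ with $\nu'\le\nu$. We check that $q$ is continuous. If $m\in q(\nu)$, then $m\in q(\nu')$ for some finite $\nu'\le\nu$, so $m\in q(\mu)$ on the neighbourhood $\{\mu\ge\nu'\}$ of $\nu$. If $m\notin q(\nu)$, then $m\notin q(\mu)$ on the neighbourhood $\{\mu\le\nu\}$. Since $\NN^k$ is dense in a compact space, the image of $q$ is $\Omega$, and $q$ is a quotient map onto it.

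Let $g$ be the sum of the $g_i$ with $\nu_i=\infty$, let $x$ be the sum of the remaining $\nu_ig_i$, and put $F=F(g)$. By (\ref{factA}),
$$q(\nu)=\bigcup_{j\in\NN}(S-x-jg)=S+M_F-x.$$
Every element of every $\Omega_F$ is obtained in this way. The values of $\hat\ell$ stated in (2) follow from its definition, and they show that the $\Omega_F$ are disjoint. Moreover $\hat\ell(q(\nu))=\sum\nu_i\ell(g_i)$, with $\infty\cdot0=0$. This is continuous in $\nu$, which proves (2).

Each $\Omega_F$ is an orbit by the definition of $G$. An element $m$ fixes $S+M_F$ if and only if both $m$ and $-m$ belong to $S+M_F$. Applying $\ell_F$, we see that this means $m\in M_F$. This proves (1).

The union of the $\Omega_{F'}$ with $F'\subset F$ is the open set $\{\hat\ell_F<\infty\}$. Each level set of $\hat\ell_F$ in it is open. It meets $\Omega_F$ in a finite set, because $\ell_F(g_i)\ge1$ when $g_i\notin F$. This proves (3).
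\end{proof}

We write $F(\omega)$ for the face with $\omega\in\Omega_{F(\omega)}$, and $\Omega_Z=\bigcup_{F\in Z}\Omega_F$. A lower set $\cU$ gives an ideal $\cT_\cU=C^*(G|_{\Omega_\cU})$ of $\cT$. For lower sets $\cU'\subset\cU$ and $Z=\cU\setminus\cU'$, we put
$$\cT_Z=\cT_\cU/\cT_{\cU'}=C^*(G|_{\Omega_Z}).$$
Note that $\Omega_\cU$ is open whereas $X_\cU$ is closed. This reversal is the first sign of the duality.

\subsection{Toeplitz operators as symbols on a tangent space}

\begin{defn}
Let $E\subset C\times\Omega\times[0,1]$ be the closure of the set of points $(hx,S-x,h)$, for $x\in S$ and $0<h\le1$. The {\sl tangent groupoid} $\Gt$ has unit space $E$. It has one arrow labelled $m$,
$$(u,\omega,h)\longrightarrow(u+hm,\ \omega-m,\ h),$$
for each $(u,\omega,h)\in E$ and each $m\in\omega$. The {\sl tangent space} $\tau X$ is its restriction to $h=0$.
\end{defn}

\begin{prop}\label{fibres}
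Over $(0,1]$, the groupoid $\Gt$ is the product of $(0,1]$ with the pair groupoid of $S$. The unit space of $\tau X$ is $\{(u,\omega):u\in F(\omega)\}$.
\end{prop}

\begin{proof}
If $h_j\to h>0$ and $h_jx_j$ converges, then $x_j$ is eventually constant. This gives the first statement.

Suppose that $(h_jx_j,S-x_j,h_j)\to(u,\omega,0)$, and put $F=F(\omega)$. By Proposition \ref{orbits}(2), the sequence $\ell_F(x_j)$ is bounded. Hence $\ell_F(u)=0$ and $u\in F$. Conversely, let $\omega=S+M_F-x$ and $u=\sum_{g_i\in F}c_ig_i$ with $c_i\ge0$. Take $h_j=j^{-2}$ and $x_j=x+\sum_{g_i\in F}(\lfloor j^2c_i\rfloor+j)g_i$. Then $h_jx_j\to u$, and $S-x_j\to\omega$ by the continuity of $q$.
\end{proof}

The arrows of $\tau X$ do not move $u$, so $C^*(\tau X)$ is a $C_0(C)$-algebra. Its fibre at $u\in F^\circ$ is the $C^*$-algebra of the reduction of $G$ to $\{\omega:F(\omega)\supset F\}$. This fibre is a quotient of $\cT$, namely the Toeplitz algebra of $S+M_F$.

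\smallskip Since $\tau X$ is the groupoid of an action of $G$, every $a\in\cT$ defines a multiplier of $C^*(\tau X)$. Its value in each fibre is the image of $a$. These multipliers are the symbols with constant coefficients mentioned in the introduction.

\subsection{The Dirac element}

\begin{prop}\label{central}
The formula $\iota(f)=\sum_mf_m(u)\,e_m$, for $f$ as in (\ref{finite}), extends to an equivariant homomorphism from $C_0(X)$ to the centre of $C^*(\tau X)$. The resulting homomorphism
$$\Phi:\cT\ot C_0(X)\longrightarrow C^*(\tau X),\qquad a\ot f\longmapsto a\,\iota(f),$$
vanishes on $\cT_\cU\ot C_0(X\setminus X_\cU)$ for every lower set $\cU$.
\end{prop}

\begin{proof}
The element $\iota(f)$ belongs to $C_c(\tau X)$. Let $u\in F^\circ$. Every $m\in M_F$ belongs to, and fixes, every $\omega$ with $F(\omega)\supset F$. So $m\mapsto e_m$ is a representation of $M_F$ by central unitaries in the fibre at $u$. The value of $\iota(f)$ in this fibre is the image of $f(u,\cdot)\in C(T_F)=C^*(M_F)$ under this representation. The norm of $C^*(\tau X)$ is the supremum of the norms in the fibres. Hence $\iota$ is a contractive homomorphism with central image. It is equivariant by the choice of the actions.

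Now let $a\in\cT_\cU$ and $f\in C_0(X\setminus X_\cU)$. If $F(u)\in\cU$, then $f(u,\cdot)=0$. If $F(u)\notin\cU$, no face containing $F(u)$ belongs to $\cU$, so $a$ vanishes in the fibre at $u$. In both cases $a\,\iota(f)$ vanishes at $u$.
\end{proof}

Let $\partial\in KK^T(C^*(\tau X),\CC)$ be the deformation element (\ref{defo}) of $\Gt$.

\begin{defn}
The {\sl Dirac element} of $S$ is
$$D=[\Phi]\ot\partial\in KK^T(\cT\ot C_0(X),\CC).$$
\end{defn}

More generally, let $Z=\cU\setminus\cU'$ with lower sets $\cU'\subset\cU$. By Proposition \ref{central}, applied to $\cU$ and to $\cU'$, the restriction of $\Phi$ to $\cT_\cU\ot C_0(X\setminus X_{\cU'})$ factors through a homomorphism
$$\Phi_Z:\cT_Z\ot C_0(X_Z)\longrightarrow C^*(\tau X).$$
We put $D_Z=[\Phi_Z]\ot\partial$.

\begin{rem}
The Dirac element has a concrete form. For $f$ as in (\ref{finite}), define an operator of finite rank on $\ell^2(S)$ by
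$$\mathrm{Op}_h(f)\,\delta_x=\sum_{m\,:\,x+m\in S}f_m(hx)\,\delta_{x+m}.$$
For $a\in\cT$, the family $a\,\mathrm{Op}_h(f)$ is an element of $C^*(\Gt)$ whose value at $h=0$ is $\Phi(a\ot f)$. So $D$ is the class of the asymptotic morphism $a\ot f\mapsto a\,\mathrm{Op}_h(f)$.
\end{rem}

\section{Poincar\'e dual of the Toeplitz algebra}

\begin{thm}\label{main}
For every finitely generated semigroup $S\subset\ZZ^n$ as above, the Dirac element $D\in KK^T(\cT\ot C_0(X),\CC)$ is a duality. So is $D_Z$, for every difference $Z$ of two nested lower sets.
\end{thm}

\begin{rem}
Taking $H=\{1\}$ and $P=Q=\CC$ in (\ref{dual}) gives the isomorphism (\ref{iso}). Its inverse assigns a class of Toeplitz symbols to each $K$-homology class of $X$. It is the counterpart of the noncommutative symbol map of \cite{Le}.
\end{rem}

\noindent{\bf Proof of the theorem.}
We use induction on the number of faces in $Z=\cU\setminus\cU'$. The empty case is trivial, and the case of one face is Lemma \ref{local} below.

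Otherwise, choose a lower set $\cU''$ strictly between $\cU'$ and $\cU$. Put $Z_1=\cU''\setminus\cU'$ and $Z_2=\cU\setminus\cU''$. We have two extensions
$$0\to\cT_{Z_1}\to\cT_Z\to\cT_{Z_2}\to0,\qquad 0\to C_0(X_{Z_2})\to C_0(X_Z)\to C_0(X_{Z_1})\to0.$$
By Proposition \ref{central} for $\cU''$, the map $\Phi_Z$ vanishes on $\cT_{Z_1}\ot C_0(X_{Z_2})$. It induces $\Phi_{Z_1}$ and $\Phi_{Z_2}$. The induction hypothesis and Lemma \ref{glue} show that $D_Z$ is a duality. \qed

\smallskip It remains to prove the two lemmas. The first is a standard compatibility, which we include for completeness.

\begin{lem}\label{glue}
Let $I\subset A$ and $J\subset B$ be invariant ideals in nuclear $T$-algebras. Let $\varphi:A\ot B\to N$ be an equivariant homomorphism vanishing on $I\ot J$, and let $\beta\in KK^T(N,\CC)$. Denote by $\varphi_1$ and $\varphi_2$ the induced maps on $I\ot(B/J)$ and $(A/I)\ot J$.

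Then the maps (\ref{dual}) for $[\varphi_1]\ot\beta$, $[\varphi]\ot\beta$ and $[\varphi_2]\ot\beta$ commute, up to sign, with the long exact sequences of the two extensions. In particular, if the first and third classes are dualities, so is the second.
\end{lem}

\noindent{\bf Proof of the lemma.}
The two squares without boundary maps commute by the definition of $\varphi_1$ and $\varphi_2$. For the third square, let $\delta_A\in KK_1^T(A/I,I)$ and $\delta_B\in KK_1^T(B/J,J)$ be the classes of the extensions. The map $\varphi$ factors through $R=(A\ot B)/(I\ot J)$, and there is an extension
$$0\to\big(I\ot(B/J)\big)\oplus\big((A/I)\ot J\big)\to R\to(A/I)\ot(B/J)\to0.$$
The quotient of $R$ by the second summand is $A\ot(B/J)$, and its quotient by the first is $(A/I)\ot B$. So the class of this extension has components $\delta_A\ot1$ and $1\ot\delta_B$. The product of this class with the inclusion of the ideal in $R$ is zero. Composing with $\varphi$, we get
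$$(\delta_A\ot1)\ot[\varphi_1]+(1\ot\delta_B)\ot[\varphi_2]=0.$$
Hence the third square commutes up to sign. The last statement follows from the five lemma. \qed

\begin{lem}\label{local}
For every face $F$, the element $D_{\{F\}}$ is a duality.
\end{lem}

\noindent{\bf Proof of the lemma.}
We reduce to the tangent groupoid of the torus $T_F$, and then apply (PD).

\smallskip{\sl Step 1: passing to a corner.} The groupoid $G|_{\Omega_F}$ is discrete and transitive. The characteristic function of the unit $\omega_F=S+M_F$ is therefore a full invariant projection in $\cT_{\{F\}}$. Its corner is $C^*(M_F)=C(T_F)$, and the inclusion of this corner is a $KK^T$-equivalence.

As in the proof of Proposition \ref{central}, the image of $\Phi_{\{F\}}$ vanishes in every fibre over $C\setminus F^\circ$. The set $F^\circ\times\{\omega_F\}$ is open in the unit space of $\tau X$, as Step 2 will show. The reduction of $\tau X$ to it is the group bundle $F^\circ\times M_F$, whose $C^*$-algebra is $C_0(F^\circ\times T_F)$. On our corner, $\Phi_{\{F\}}$ is the multiplication
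\begin{equation}\label{mult}
 C(T_F)\ot C_0(F^\circ\times T_F)\longrightarrow C_0(F^\circ\times T_F)\subset C^*(\tau X).
\end{equation}
We must identify the restriction of $\partial$ to this subalgebra.

\smallskip{\sl Step 2: comparison with a lattice.} The set $\{\hat\ell_F(\omega)=0\}$ is open and closed in $E$, and on it $u$ lies in $F$. Let $E'$ be its open subset where $u\in F^\circ$. By Propositions \ref{orbits} and \ref{fibres},
$$E'=\{(u,\omega_F,0):u\in F^\circ\}\ \cup\ \{(hx,S-x,h):x\in S\cap F^\circ,\ 0<h\le1\}.$$
Let $\RR F$ be the linear span of $F$, and put
$$E_F=\{(u,h)\in\RR F\times[0,1]:\ u\in hM_F\text{ if }h>0\}.$$
The group $M_F$ acts on $E_F$ by $(u,h)\mapsto(u+hm,h)$.

Consider the projection $(u,\omega,h)\mapsto(u,h)$. It is proper from $\{\hat\ell_F=0\}$ to $E_F$, since $\Omega$ is compact. The set $E'$ is the full preimage of $\{u\in F^\circ\}$, and the projection is injective on $E'$. So it maps $E'$ homeomorphically onto its image.

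This image is open in $E_F$. That is clear at points with $h>0$. Suppose that $x_j\in M_F$ and $(h_jx_j,h_j)\to(u,0)$ with $u\in F^\circ$. With $c$ as in (\ref{factB}), we have $x_j-c\in F$ and $x_j\in F^\circ$ for large $j$. Hence $x_j\in S\cap F^\circ$, as required.

The arrows of $\Gt$ between points of $E'$ have labels in $M_F$. Thus $\Gt|_{E'}$ is also the reduction of $E_F\rtimes M_F$ to an open set. Let
$$\partial_F\in KK^T(C_0(\RR F\times T_F),\CC)$$
be the deformation element of $E_F\rtimes M_F$. Then $\partial$ and $\partial_F$ have the same restriction to $C_0(F^\circ\times T_F)$, since both restrict to the deformation element of $\Gt|_{E'}$.

\smallskip{\sl Step 3: identification of $\partial_F$.} We have $\RR F\times T_F=T^*T_F$. The action of $T$ on $C^*(E_F\rtimes M_F)$ factors through $T_F$, so $\partial_F$ comes from a class in $KK^{T_F}(C_0(T^*T_F),\CC)$. By (PD), this group is isomorphic to $K^0_{T_F}(T_F)=\ZZ$ and is generated by $[\bar\partial]$. To prove that $\partial_F=\pm[\bar\partial]$, it is enough to show that $\partial_F$ pairs to $\pm1$ with the Bott class.

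Choose a basis of $M_F$. The groupoid $E_F\rtimes M_F$ is the restriction, to the diagonal in the parameters $h$, of a product of $\dim F$ copies of the groupoid for $\ZZ$. So $\partial_F$ is an external product, and we may assume $M_F=\ZZ$. (For $M_F=0$ the element is $1$.) Let $\chi:\RR\to[0,1]$ be continuous, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The multiplier $1-\chi(u)+e_1\chi(u)$ is invertible modulo $C^*(E_F\rtimes\ZZ)$.

At $h=0$ this multiplier is the function $1-\chi(u)+\chi(u)t$, which represents a generator of $K_0(C_0(\RR\times U(1)))$, that is, the Bott class up to sign. At $h=1$ it is an operator on $\ell^2(\ZZ)$ which is the identity near $-\infty$ and the shift near $+\infty$. Its index is $-1$. Hence $\partial_F=\pm[\bar\partial]$.

\smallskip Finally, $F^\circ$ is a nonempty convex open subset of $\RR F$. The inclusion $C_0(F^\circ\times T_F)\subset C_0(T^*T_F)$ is therefore a $KK^T$-equivalence, and it commutes with multiplication by $C(T_F)$. By (\ref{mult}) and (PD), $D_{\{F\}}$ is a duality. \qed

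\section{$K$-theory of Toeplitz algebras}

\subsection{Crossed products}

Let $\alpha$ be an action of $M$ on a $C^*$-algebra $A$. On the Hilbert module $\ell^2(S)\ot A$, put $\pi(a)(\delta_x\ot b)=\delta_x\ot\alpha_{-x}(a)b$. The reduced crossed product $A\rtimes S$ is the $C^*$-algebra generated by the operators $\pi(a)V_s$. Let $u_m$ be the canonical unitary multipliers of $A\rtimes M$, and let $t\in T$ multiply $au_m$ by $t^{-m}$.

\begin{thm}\label{crossed}
There is an isomorphism $K_j(A\rtimes S)\simeq KK_j^T(C_0(X),A\rtimes M)$.
\end{thm}

\begin{proof}
Put $B=(A\rtimes M)\ot\cT$. The fixed point algebra $B^T$ is the closed span of the elements $au_m\ot w$, where $w$ is a word of degree $m$ in the $V_s$ and $V_s^*$. It is thus generated by the elements $au_s\ot V_s$.

Represent $B$ faithfully on $\ell^2(M\times S)\ot A$, using the regular representation of $A\rtimes M$. For each $m\in M$, the algebra $B^T$ preserves the submodule supported on $\{(x+m,x):x\in S\}$. There $au_s\ot V_s$ acts as $\pi(\alpha_{-m}(a))V_s$, which is conjugate to $\pi(a)V_s$ by the automorphism $\alpha_m$ of the coefficients. Hence $B^T\simeq A\rtimes S$.

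The multipliers $u_m\ot1$ are unitaries of every degree, so $B^T$ is Morita equivalent to $B\rtimes T$. The Green--Julg theorem gives $K_j(A\rtimes S)\simeq KK_j^T(\CC,B)$. Now apply Theorem \ref{main} with $H=T$, $P=\CC$ and $Q=A\rtimes M$.
\end{proof}

For $S=\NN^n$ we have $X=\CC^n$. The equivariant Thom isomorphism then reduces the right-hand side to $K_j(A)$, in agreement with \cite{PV,CEL2}.

\subsection{Examples in low and high rank}

From now on $S$ is pointed. The one-point compactification $X^+$ is then the suspension of $L$, so (\ref{iso}) reads
\begin{equation}\label{isoL}
 K_0(\cT)\simeq K_1(L),\qquad K_1(\cT)\simeq\widetilde K_0(L).
\end{equation}

\noindent{\sl Rank two.} Let $a_1,a_2$ generate the groups $M_F$ of the two rays of $C$. The link $L$ is the double mapping cylinder of the two characters $a_1,a_2:T\to U(1)$. The Mayer--Vietoris sequence gives $H_3(L)=\ZZ$, $H_2(L)=0$ and $H_1(L)\simeq M/(\ZZ a_1+\ZZ a_2)$. Hence
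$$K_0(\cT)\simeq\ZZ\oplus M/(\ZZ a_1+\ZZ a_2),\qquad K_1(\cT)=0.$$
This is the theorem of Cuntz \cite{Cu}.

\smallskip\noindent{\sl Cones over smooth polytopes.} Let $n\ge2$, and let $\Delta\subset\RR^{n-1}$ be the lattice polytope of an ample line bundle $\cL$ on a smooth projective toric variety $Y$. Let $S$ consist of the lattice points in the cone over $\Delta\times\{1\}$. Then $L$ is the circle bundle of $\cL^{-1}$, a closed spin$^c$ manifold of odd dimension. Since $K^1(Y)=0$, Poincar\'e duality on $L$ and the Gysin sequence give
$$K_0(\cT)\simeq K^0(Y)/(1-\cL),\qquad \ZZ\oplus K_1(\cT)\simeq\ker\big(1-\cL:K^0(Y)\to K^0(Y)\big).$$
For the semigroup of the $x\in\NN^n$ whose coordinate sum is divisible by $d$, this yields
$$K_0(\cT)\simeq\ZZ[t]/\big((1-t)^n,\,1-t^d\big),\qquad K_1(\cT)=0.$$
When $d=2$ the first group is $\ZZ\oplus\ZZ/2^{n-1}$. For the cone over the unit square, we get $K_0(\cT)\simeq\ZZ^2$ and $K_1(\cT)\simeq\ZZ$.

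\smallskip In high rank, every finite complex makes an appearance.

\begin{prop}\label{universal}
Let $\Sigma$ be a nonempty finite simplicial complex and let $d\ge2$. There is a pointed semigroup $S$ such that $\widetilde K_{j-1}(|\Sigma|;\ZZ/d)$ is a direct summand of $K_j(\cT)$ for $j=0,1$. In particular, every finite abelian group is a direct summand of both $K_0(\cT)$ and $K_1(\cT)$ for some $S$.
\end{prop}

\begin{proof}
Regard $\Sigma$ as a family of proper subsets of $\{1,\dots,r\}$, including the empty set. Put
$$S=\{(x,y)\in\NN^r\times\NN:\ d\text{ divides }y\text{ if }\supp x\in\Sigma\}.$$
This is a semigroup which generates $\ZZ^{r+1}$. It lies between $\NN^r\times d\NN$ and $\NN^{r+1}$, so it is finitely generated by Dickson's lemma.

Let $Y\subset\CC^r$ be the union of the coordinate subspaces $\CC^\sigma$, for $\sigma\in\Sigma$. By (\ref{model}), $X$ is obtained from $\CC^r\times\CC$ by identifying $(z,w)$ with $(z,\zeta w)$ whenever $z\in Y$ and $\zeta^d=1$. So $X^+$ is the homotopy pushout of the inclusion $Y^+\wedge S^2\subset S^{2r+2}$ and of the self-map of $Y^+\wedge S^2$ induced by $w\mapsto w^d$. The homotopy cofibre of the quotient map $S^{2r+2}\to X^+$ is therefore $Y^+\wedge(S^2\cup_de^3)$.

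Collapsing the complement of a small ball in the open orbit gives a left homotopy inverse of this quotient map. Hence
$$K^{\lf}_j(X)\simeq K^{\lf}_j(\CC^{r+1})\oplus K^{\lf}_j(Y;\ZZ/d).$$
Taking absolute values of coordinates retracts $Y^+$ onto $(Y\cap\RR_+^r)^+$, which is the suspension of $|\Sigma|$. With (\ref{iso}), this proves the first statement.

For the second, let $|\Sigma|$ be a wedge of Moore spaces for the cyclic factors of the given group, and let $d$ be a common multiple of their orders.
\end{proof}

\subsection{The index map}

Since $S$ is pointed, the origin is a face of $C$. The corresponding ideal of $\cT$ is the algebra $\cK$ of compact operators on $\ell^2(S)$, and the corresponding orbit of $X$ is the vertex $o$. A matrix $a$ over $\cT$ is a Fredholm operator if and only if its image in $\cT/\cK$ is invertible. We then call this image an {\sl elliptic symbol}, and write $[a]\in K_1(\cT/\cK)$ for its class.

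\smallskip The closed invariant sets $\{\omega:F(\omega)\supset F\}$, for $F$ a ray of $C$, cover the complement of the open orbit in $\Omega$. So ellipticity means that $a$ becomes invertible in the Toeplitz algebra of $S+M_F$ for every ray $F$. In the plane, this is the criterion of \cite{DH,Pa}.

\begin{prop}\label{index}
The Dirac element induces an isomorphism
$$\sigma:K_1(\cT/\cK)\overset{\simeq}{\longrightarrow}K_0(L)$$
such that $\ind(a)=p_*\,\sigma[a]$ for every Fredholm matrix $a$ over $\cT$, where $p$ maps $L$ to a point.

In particular, every integer is the index of such a matrix. The index determines the stable homotopy class of the symbol if and only if $\widetilde K_0(L)=0$.
\end{prop}

\begin{proof}
Let $Z$ be the set of nonzero faces. Then $\cT_Z=\cT/\cK$ and $X_Z=X\setminus\{o\}=L\times(0,\infty)$. Theorem \ref{main} gives an isomorphism
$$K_1(\cT/\cK)\simeq K_1^{\lf}(L\times(0,\infty))\simeq K_0(L).$$
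For the zero face, the duality $K_0(\cK)\to K_0(\{o\})=\ZZ$ is the rank. By Lemma \ref{glue}, the index map $K_1(\cT/\cK)\to K_0(\cK)$ corresponds, up to one fixed sign, to the boundary map $K_1^{\lf}(L\times(0,\infty))\to K_0(\{o\})$. Up to sign, this boundary map is $p_*$. We absorb the sign into $\sigma$. The last statements follow because $p_*$ is surjective with kernel $\widetilde K_0(L)$.
\end{proof}

The index is thus a complete invariant in rank two. For the cone over the unit square, elliptic symbols carry a second integer invariant.

\end{document}
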